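\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{fed}{\textbf{Definition}}[section]
\newtheorem{thm}[fed]{\textbf{Theorem}}
\newtheorem{lemma}[fed]{\textbf{Lemma}}
\newtheorem{cor}[fed]{\textbf{Corollary}}

\begin{document}
\title{A short proof of the Hamiltonian Gromoll--Grove theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frauenfelder, Lange and Suhr showed that a periodic Hamiltonian structure on $\mathbb{R}P^3$ which is reversed by a fixed point free involution comes from a free circle action. We prove this by averaging a single closed one-form, with no use of orbifolds or of the classification of Seifert fibrations. An appendix gives a short proof of Epstein's theorem, from which both arguments start.
\end{abstract}

\section{Introduction}

Berger conjectured that on a simply connected manifold all of whose geodesics are closed, all prime geodesics have the same length. For $S^2$ this is a theorem of Gromoll and Grove \cite{gromoll-grove}; for higher dimensional spheres see \cite{radeschi-wilking, dittmer}. Gromoll and Grove relied on the three simple closed geodesics of Lusternik and Schnirelmann. Lange \cite{lange} found a topological proof, and Frauenfelder, Lange and Suhr \cite{fls} extended it from geodesic flows on $S^*S^2\cong\mathbb{R}P^3$ to Hamiltonian structures on $\mathbb{R}P^3$ with a time reversing involution $\rho$. Their conclusion is that the characteristics, if they are all closed, are the orbits of a free circle action and are noncontractible.

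One has to assume here that $\rho$ has no fixed points, as is the case for geodesic flows. To see why, take the ellipsoid
$$E=\{(z_1,z_2)\in\mathbb{C}^2 : |z_1|^2+2|z_2|^2=1\}$$
with the restriction of the standard symplectic form. Its characteristics $t\mapsto(e^{it}z_1,e^{2it}z_2)$ are closed and are reversed by complex conjugation, and all of this descends to $E/\{\pm1\}\cong\mathbb{R}P^3$. A characteristic with $z_1z_2\neq0$ contains no pair of antipodal points, so its image is a contractible circle. In the arXiv version of \cite{fls} the hypothesis $\mathrm{Fix}(\rho)=\emptyset$ is left out of the main result, Theorem~5.1, but it is stated in Corollary~5.4, from which that theorem is deduced. Our Theorem~\ref{main} allows an arbitrary $\rho$, and for $\mathrm{Fix}(\rho)=\emptyset$ it gives all the conclusions of both statements.

The proof in \cite{fls} is the simplest earlier one that we know. It starts from a circle action, which exists by a theorem of Epstein \cite{epstein} but may have exceptional orbits. To exclude these it uses the homotopy sequence of a Seifert fibration and the list of two-orbifolds with finite fundamental group. Since $\rho$ pairs off the cone points, the quotient must be $S^2$ or $S^2(2,2)$, and a lemma from \cite{lange} on fibrations of lens spaces rules out the second case. One could also appeal to the classification of these fibrations in \cite{geiges-lange}.

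We keep the circle action and the idea from \cite{lange, fls} of pairing an orbit $L$ with $\rho(L)$. The rest is replaced by the following observation. As $H^2(\mathbb{R}P^3;\mathbb{Z})$ has order two, the complement of $L\cup\rho(L)$ carries a $\rho$-invariant integral cohomology class with value $1$ on a meridian of $L$. Time reversal forces this class to vanish on orbits. If the stabilizer of $L$ has order $m$, the class then takes the value $1/m$ on some loop, and so $m=1$. This last step is akin to the divisibility conditions for surfaces of section found by Albach and Geiges \cite[Section~5.1]{albach-geiges}.

A reader who quotes Epstein's theorem, as is done in \cite{fls}, can stop after Section~\ref{secmain}. The appendix derives that theorem from textbook topology, so that no deep result remains behind the proof.

\section{Real Hamiltonian manifolds}

We use the terminology of \cite{fls}. Throughout, $\Sigma$ is a smooth, closed, connected, oriented three-manifold and $S^1=\mathbb{R}/\mathbb{Z}$. A \emph{Hamiltonian structure} is a closed, nowhere vanishing two-form $\omega$ on $\Sigma$. Its kernel is a line field, which is oriented by $\omega$ and the orientation of $\Sigma$. The integral curves of this line field are called \emph{leaves}.

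\begin{fed}
A \emph{real Hamiltonian structure} $(\omega,\rho)$ consists of a Hamiltonian structure $\omega$ and a smooth involution $\rho$ of $\Sigma$ which satisfies $\rho^*\omega=-\omega$ and reverses the orientation of $\ker\omega$.
\end{fed}

The basic example is the unit cotangent bundle of a reversible Finsler metric on $S^2$. Here $\omega=d\lambda$ for the Liouville form $\lambda$, the involution is $\rho(q,p)=(q,-p)$, and the leaves are the orbits of the geodesic flow.

\section{Periodic Hamiltonian manifolds}

\begin{fed}
A Hamiltonian structure is \emph{periodic} if each of its leaves is a circle.
\end{fed}

In this case the following theorem applies to any vector field spanning $\ker\omega$. It is proved in the appendix.

\begin{thm}[Epstein]\label{epstein}
Let $X$ be a smooth, nowhere vanishing vector field on $\Sigma$ all of whose orbits are periodic. Then there is a smooth function $\tau>0$ such that $R=\tau X$ generates an effective action of $S^1$.
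\end{thm}

We recall what such an action looks like near a point $x$, whose stabilizer is a finite cyclic group $\mathbb{Z}_m$. Choose an invariant Riemannian metric. An isometry fixing $x$ is determined by its differential at $x$, so $\mathbb{Z}_m$ acts faithfully on $T_x\Sigma$. It fixes $R(x)$ and preserves the orientation. Let $D$ be the image under the exponential map of a small round disc in $R(x)^\perp$; we call it a \emph{normal disc} at $x$. Then $\mathbb{Z}_m$ acts on $D$ as the group of all rotations by multiples of $2\pi/m$.

\section{The main result and proof}\label{secmain}

\begin{thm}\label{main}
Let $(\omega,\rho)$ be a periodic real Hamiltonian structure on $\mathbb{R}P^3$. Then the leaves are the orbits of a smooth circle action which is free on every leaf disjoint from $\mathrm{Fix}(\rho)$. If $\mathrm{Fix}(\rho)=\emptyset$, then the action is free, the space of leaves is $S^2$, and every leaf is noncontractible.
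\end{thm}

\begin{cor}\label{finsler}
If all geodesics of a reversible Finsler metric on $S^2$ are closed, then its prime geodesics have equal length and lift to noncontractible loops in the unit tangent bundle.
\end{cor}

\noindent\textbf{Proof of Theorem~\ref{main}: }
Put $\Sigma=\mathbb{R}P^3$ and take the action given by Theorem~\ref{epstein}, with generator $R$. Let $L$ be a leaf disjoint from $\mathrm{Fix}(\rho)$, with stabilizer $\mathbb{Z}_m$. An orientation reversing diffeomorphism of a circle has a fixed point, so the leaf $\rho(L)$ is different from $L$. The open set
$$W=\Sigma\setminus\big(L\cup\rho(L)\big)$$
is connected and is invariant under $S^1$ and $\rho$. Let $D$ be an oriented normal disc at a point of $L$ which meets $L\cup\rho(L)$ only in its centre.

\medskip\noindent\emph{Step 1: There is a class $a\in H^1(W;\mathbb{Z})$ with $\rho^*a=a$ and $a(\partial D)=1$.}

Consider the exact sequence in integral cohomology
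$$0=H^1(\Sigma)\longrightarrow H^1(W)\stackrel{\delta}{\longrightarrow}H^2(\Sigma,W)\longrightarrow H^2(\Sigma)=\mathbb{Z}_2 .$$
By excision, evaluation on the discs $D$ and $\rho_*D$ identifies $H^2(\Sigma,W)$ with $\mathbb{Z}^2$, and $\rho^*$ swaps the two coordinates. On $\mathbb{Z}_2$ the automorphism $\rho^*$ is the identity. Hence $(1,1)=(1,0)+\rho^*(1,0)$ maps to zero, and so $(1,1)=\delta a$ for some $a$. Then $a(\partial D)=1$, and $\rho^*a=a$ because $\delta$ is injective.

\medskip\noindent\emph{Step 2: The class $a$ is represented by an $S^1$-invariant closed one-form $\theta$ with $\theta(R)=0$.}

Averaging any closed one-form representing $a$ over $S^1$ gives an invariant representative $\theta$. By Cartan's formula $d(\theta(R))=\mathcal{L}_R\theta=0$, so $\theta(R)$ is a constant $c$. For an orbit $\gamma\colon S^1\to W$, $\gamma(t)=t\cdot y$, the identity $\rho^*a=a$ gives
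$$c=\int_\gamma\theta=\int_{\rho\circ\gamma}\theta .$$
The velocity of $\rho\circ\gamma$ is everywhere a negative multiple of $R$, so the right hand side is a negative multiple of $c$. Thus $c=0$.

\medskip\noindent\emph{Step 3: $m=1$.}

Cut $\partial D$ into $m$ arcs of angle $2\pi/m$. The stabilizer permutes them transitively, so $\theta$ has integral $1/m$ over each of them. The two ends of such an arc lie on the same orbit. Joining them along this orbit adds nothing to the integral, since $\theta(R)=0$. We obtain a loop in $W$ on which the integral class $a$ has the value $1/m$. Hence $m=1$.

\medskip
If $\mathrm{Fix}(\rho)=\emptyset$, the action is therefore free, and $\Sigma$ is a principal circle bundle over a closed orientable surface $S$. The exact sequence
$$\pi_1(S^1)\to\pi_1(\Sigma)=\mathbb{Z}_2\to\pi_1(S)\to1$$
shows first that $\pi_1(S)$ is finite, so that $S=S^2$, and then that each leaf generates $\pi_1(\Sigma)$. \hfill$\square$

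\bigskip\noindent\textbf{Proof of Corollary~\ref{finsler}: }
The Legendre transform identifies the unit tangent bundle with $S^*S^2\cong\mathbb{R}P^3$, on which $\rho$ has no fixed points. By the theorem the leaves are noncontractible and are the fibres of a circle bundle. Any two of them are thus joined by a cylinder of leaves, on which $d\lambda=\omega$ vanishes. By Stokes' theorem the length $\int_L\lambda$ does not depend on the leaf $L$. \hfill$\square$

\appendix

\section{Epstein's theorem}

The plan of the proof goes back to \cite{epstein, ems, vogt}: one finds a cross section near the set where the periods blow up, and uses it to bound them. Lemma~\ref{closed} is a variant of arguments of Weaver \cite{weaver} and of Chow, Mallet-Paret and Yorke \cite{cmy}. The smoothing in Lemma~\ref{thin} follows Schwartzman \cite{schwartzman}. In place of Epstein's transfinite hierarchy we use a minimal set and Sierpi\'nski's theorem. The latter is applied to periodic points in \cite{lisboa-ribon}, and it is combined with minimal invariant sets in recent work on holomorphic foliations \cite{holomorphic}.

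Besides Baire's theorem and Zorn's lemma we need three classical facts.
\begin{description}
\item[(i)] If a compact connected Hausdorff space is a countable union of pairwise disjoint closed sets, then it equals one of them (Sierpi\'nski, see \cite[Theorem~6.1.27]{engelking}).
\item[(ii)] A planar set without interior has dimension at most one. So does a compact metric space which is a countable union of closed sets of dimension at most one \cite[Theorems IV\,3 and III\,2]{hurewicz-wallman}.
\item[(iii)] A free circle action on a compact metric space is a principal bundle \cite{gleason}. Such bundles over a base $Q$ are classified by $\check H^2(Q;\mathbb{Z})$, so they are trivial if $\dim Q\le1$.
\end{description}

Let $\phi_t$ be the flow of $X$ and $T(x)$ the minimal period of $x$. Since $\Sigma$ is covered by finitely many flow boxes, $T$ has a positive lower bound. The linearized return map $A_x$ of the orbit of $x$ has positive determinant, so its two eigenvalues are either complex conjugate or real of the same sign. If one of them is a root of unity, let $q(x)$ be its order, and note that both eigenvalues of $A_x^{q(x)}$ are then positive. Otherwise put $q(x)=1$. The function
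$$\tau=qT$$
is constant along orbits. We will show that it is the function required in Theorem~\ref{epstein}.

\begin{lemma}\label{closed}
For every $s$ the set $\{\tau\le s\}$ is compact, the restriction of $\tau$ to it is continuous, and it contains only finitely many orbits with $q>1$.
\end{lemma}
\textbf{Proof: }
Let $x_n\to x$ with $\tau(x_n)\le s$ and with no $x_n$ on the orbit of $x$. All three claims follow once we show that $q(x_n)=1$ and $T(x_n)\to\tau(x)$ along a subsequence.

Sliding the $x_n$ along their orbits, we may assume that they lie in a small transverse disc with coordinates centred at $x=0$. Let $P$ be the return map, defined near $0$. Along a subsequence $T(x_n)$ converges to a period $kT(x)$ of $x$, where $k\ge1$, and $x_n$ has minimal period $k$ under $P$. Any accumulation point of $x_n/|x_n|$ is fixed by $A_x^k$. Hence $q=q(x)$ divides $k$, and $A_x^q$ has positive eigenvalues. The differential at $0$ of
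$$G=\mathrm{id}+P^q+P^{2q}+\dots+P^{k-q}$$
then has positive eigenvalues too, so $G$ is injective near $0$. Since $G(P^qx_n)=G(x_n)$, we get $P^qx_n=x_n$ for large $n$. Thus $k=q$ and $T(x_n)\to\tau(x)$.

Finally, the integers $q(x_n)\le s/\inf T$ are bounded, while the eigenvalues of $A_{x_n}=dP^q(x_n)$ converge to positive numbers. So $q(x_n)=1$ for large $n$. \hfill$\square$

\bigskip
Let $K\subset\Sigma$ be compact and invariant. An \emph{angle function} for $K$ is a smooth map $u\colon U\to S^1$ with $du(X)>0$, where $U$ is an open neighbourhood of $K$. The empty set has one. The \emph{bad set} $B(K)$ consists of the points of $K$ at which $\tau|_K$ is not locally bounded. It is compact and invariant. As $K$ is covered by the closed sets $\{\tau\le n\}$, Baire's theorem shows that $B(K)$ is nowhere dense in $K$.

\begin{lemma}\label{thin}
If $K$ is nowhere dense in $\Sigma$ and $\tau$ is bounded on $K$, then $K$ has an angle function.
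\end{lemma}
\textbf{Proof: }
By Lemma~\ref{closed} the formula $t\cdot x=\phi_{t\tau(x)}(x)$ defines a continuous circle action on $K$ which is free outside finitely many orbits. Near a free orbit, $Q=K/S^1$ is homeomorphic to the intersection of $K$ with a small transverse disc. This intersection has no interior in the disc, so $\dim Q\le1$ by (ii). Let $N$ be a common multiple of the orders of the stabilizers. The circle $S^1/\mathbb{Z}_N$ acts freely on $K/\mathbb{Z}_N$ with quotient $Q$, and this bundle is trivial by (iii). Hence there is a continuous $f\colon K\to\mathbb{C}$ with $|f|=1$ and
$$f(\phi_t(x))=e^{2\pi iNt/\tau(x)}f(x).$$
Fix $0<\varepsilon<\inf T/N$. Then on $K$
$$\int_0^\varepsilon f\circ\phi_t\,dt\neq0,\qquad
\frac{f\circ\phi_\varepsilon-f}{\int_0^\varepsilon f\circ\phi_t\,dt}=\frac{2\pi iN}{\tau}.$$
Choose a smooth $g\colon\Sigma\to\mathbb{C}$ uniformly close to $f$ on $K$ and put $h=\int_0^\varepsilon g\circ\phi_t\,dt$, so that $dh(X)=g\circ\phi_\varepsilon-g$. Then $h\ne0$ and $\mathrm{Im}\,(dh(X)/h)>0$ on $K$, and hence near $K$. So $\frac1{2\pi}\arg h$ is an angle function. \hfill$\square$

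\begin{lemma}\label{bounded}
If $K$ is connected and $B(K)$ has an angle function, then $\tau$ is bounded on $K$.
\end{lemma}
\textbf{Proof: }
Let $u\colon U\to S^1$ be the angle function. After shrinking $U$ we have $0<c\le du(X)\le C$ for constants $c$ and $C$. On the compact set $K\setminus U$ the function $\tau$ is locally bounded, hence less than some $s$. Therefore the orbit of any $x\in K$ with $\tau(x)\ge s$ stays in $U$, and it has a winding number
$$w(x)=\int_0^{\tau(x)}du(X)(\phi_t(x))\,dt\in\mathbb{Z},\qquad c\,\tau(x)\le w(x)\le C\tau(x).$$
By Lemma~\ref{closed}, for each $n\ge1$ the set $K\cap\{s\le\tau\le n/c\}$ is compact and $w$ is continuous on it. So the pairwise disjoint sets
$$F_n=\{x\in K:\tau(x)\ge s,\ w(x)=n\}$$
are compact. For $n>Cs$ they miss $\{\tau\le s\}$. Thus $K$ is the disjoint union of the sets $F_n$ with $n>Cs$ and the compact set
$$\big(K\cap\{\tau\le s\}\big)\cup\bigcup_{n\le Cs}F_n .$$
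By (i), $K$ equals one of these sets, and $\tau$ is bounded on each of them. \hfill$\square$

\bigskip\noindent\textbf{Proof of Theorem~\ref{epstein}: }
Suppose that $B(\Sigma)$ has no angle function, and consider all compact invariant subsets of $B(\Sigma)$ which have none. The intersection of a chain of such sets has none either, because each of its neighbourhoods contains a member of the chain. By Zorn's lemma there is a minimal such set $K$, which is nonempty. It is connected, for otherwise it would split into two smaller disjoint compact invariant sets, whose angle functions together would give one for $K$. The proper subset $B(K)$ of $K$ has an angle function by minimality. So $\tau$ is bounded on $K$ by Lemma~\ref{bounded}. Since $K\subset B(\Sigma)$ is nowhere dense in $\Sigma$, Lemma~\ref{thin} provides an angle function for $K$, a contradiction.

Hence $B(\Sigma)$ has an angle function, and $\tau$ is bounded on $\Sigma$ by Lemma~\ref{bounded}. By Lemma~\ref{closed} it is continuous and equals $T$ outside finitely many orbits. If $\sigma$ is a local function with $d\sigma(X)=1$, then $t=\tau(x)$ is a continuous solution of $\sigma(\phi_t(x))=\sigma(x)$, so $\tau$ is smooth by the implicit function theorem. The flow of $\tau X$ is $(t,x)\mapsto\phi_{t\tau(x)}(x)$. This is a circle action which is free outside finitely many orbits, and in particular effective. \hfill$\square$

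\end{document}
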